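\documentclass[a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\Hd}{\mathbb{H}^{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\Phi}
\newcommand{\Nw}{N^{\mathrm w}_D}
\newcommand{\Ns}{N^{\mathrm s}_D}

\title{Tight Coreset Bounds for Continuous $k$-Center in Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case size of $\eps$-coresets for continuous $k$-center in hyperbolic space $\Hd$ up to an absolute constant in the exponent, simultaneously in all three parameters. For $D,k\ge2$ and $\eps$ below an absolute constant, the logarithm of the optimal size is $\Theta\bigl(kD\log\frac{2}{k\eps}\bigr)$ when $k\le1/\eps$, and $\Theta\bigl((D+\log(k\eps))/\eps\bigr)$ otherwise. The upper bound is attained by strong coresets constructed in time linear in the number of points. The lower bound holds even for weak coresets. The best previous upper bound in general dimension was $(k/\eps)^{O(kD)}$.

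We also find the constants in the two limiting regimes. For fixed $D\ge2$ and $0<\eps<1$, the optimal size is $\Theta\bigl(k^{\lceil2/\eps\rceil}\bigr)$, for both weak and strong coresets. For fixed $k$ and $D\ge4$, the exponent of $1/\eps$ for strong coresets lies between $k(D-2)/2+1/2$ and $k(D-2)/2+1$, whereas for weak coresets it is $k(D-2)/4+O(D)$. In the hyperbolic plane these exponents are $k/2+O(1)$ and $k/4+O(1)$. In dimension three a gap remains. The main tool for these exponents is a bound on Euclidean multiplicative ball certificates that is tight up to logarithmic factors.
\end{abstract}

\section{Introduction}

In the continuous $k$-center problem, a finite set $P\subset\Hd$ is to be covered by $k$ balls of the least possible common radius, with arbitrary centers in $\Hd$. Writing $d_H$ for hyperbolic distance, put
\[
 \cost_P(C):=\max_{p\in P}\min_{c\in C}d_H(p,c),\qquad \OPT_k(P):=\min_{1\le|C|\le k}\cost_P(C).
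\]
A nonempty subset $Q\subseteq P$ is a \emph{weak $\eps$-coreset} if $\cost_P(C)\le(1+\eps)\OPT_k(P)$ for every optimal solution $C$ of $Q$. It is a \emph{strong $\eps$-coreset} if $\cost_P(C)\le(1+\eps)\cost_Q(C)$ whenever $1\le|C|\le k$. Let $\Nw(k,\eps)$ and $\Ns(k,\eps)$ be the least sizes that suffice for every finite input. Strong coresets are weak coresets, so $\Nw\le\Ns$.

In Euclidean space a grid gives coresets of size $O_D(k\eps^{-D})$. Hyperbolic balls have exponential volume, so it is not obvious that $\Nw$ is even finite. Park~\cite{Park} proved that $\Ns(k,\eps)\le(k/\eps)^{O(kD)}$, together with the weak lower bounds $\Omega_D(k\eps^{-D})$ for $k\ge8D$ and $2^{\Omega(k)}$ for $\eps=\Theta(1/k)$. That work leaves open the joint dependence on $k$ and $\eps$. It also asks for the dependence on $k$ at fixed accuracy, and for an efficient construction of size polynomial in $k$ in the plane. We answer these questions.

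\paragraph{Main results.}
Throughout, $D\ge2$, $0<\eps<1$, $n=|P|$, and logarithms are natural. Define
\[
 \Lambda:=\begin{cases}
 kD\log\dfrac{2}{k\eps}, & k\le1/\eps,\\[8pt]
 \dfrac{D+\log(k\eps)}{\eps}, & k>1/\eps.
 \end{cases}
\]

\begin{theorem}[Main coreset theorem]\label{thm:main}
There are absolute constants $c_1,c_2,\eps_0>0$ such that, for all $D,k\ge2$ and $\eps\le\eps_0$,
\[
 e^{c_1\Lambda}\le\Nw(k,\eps)\le\Ns(k,\eps)\le e^{c_2\Lambda}.
\]
For all $k\ge1$ and $0<\eps<1$, a strong $\eps$-coreset of size at most $e^{c_2\Lambda}$ can be constructed in $O_D(nk/\eps+e^{c_2\Lambda})$ time.
\end{theorem}

At fixed accuracy the size is therefore polynomial in $k$. The next theorem gives the exact degree, which does not depend on the dimension.

\begin{theorem}[Dependence on $k$]\label{thm:k}
Let $h:=\lceil2/\eps\rceil$. For every $k\ge h$,
\[
 \left(\frac{k}{2h}\right)^{h}\le\Nw(k,\eps)\le\Ns(k,\eps)\le\left(\frac{2^{O(D)}k}{h}\right)^{h}.
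\]
In particular, both quantities are $\Theta(k^{\lceil2/\eps\rceil})$ for fixed $D$ and $\eps$.
\end{theorem}

This upper bound is also constructive. Its running time is that of Theorem~\ref{thm:main} plus $O_D(nk\log(2+\OPT_k(P)))$. The lower bound excludes every bound of the form $f_D(\eps)k^{a_D}$, a possibility left open in~\cite{Park}.

In the opposite regime, weak and strong coresets behave differently. For fixed $k$ and dimension, the symbol $\lesssim$ hides a constant and a constant power of the logarithm of the inverse accuracy.

\begin{theorem}[Dependence on $\eps$]\label{thm:eps}
Fix $k\ge2$ and $D\ne3$. Put $\beta_2:=1/2$ and $\beta_D:=(D-2)/2$ for $D\ge4$. As $\eps\to0$,
\[
 \eps^{-\beta_Dk}\lesssim\Ns(k,\eps)\lesssim\eps^{-\beta_Dk-1},\qquad
 \eps^{-\beta_D\lfloor k/2\rfloor}\lesssim\Nw(k,\eps)\lesssim\eps^{-\beta_D\lfloor k/2\rfloor-D}.
\]
For $D\ge4$, both lower bounds hold with an additional factor $\eps^{-1/2}$. For $D=3$, the lower bounds hold with $2/3$ in place of $\beta_D$, and the upper bounds hold with $4/5$.
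\end{theorem}

For comparison, the exponent of $1/\eps$ in Park's construction is $kD+1$. The upper bounds of Theorem~\ref{thm:eps} are existence statements, and we claim no running time for them. They rest on a Euclidean result. A nonempty subset $W$ of a finite set $Y\subset\R^d$ is a \emph{$(k,\gamma)$-certificate} if, for all $p\in Y$ and $c_1,\dots,c_k\in\R^d$, some $q\in W$ satisfies
\begin{equation}\label{eq:cert}
 |c_i-p|\le(1+\gamma)|c_i-q|\qquad(1\le i\le k).
\end{equation}
Thus any $k$ balls covering $W$ cover $Y$ once their radii are multiplied by $1+\gamma$. Let $M_d(k,\gamma)$ be the least certificate size that suffices for every $Y$.

\begin{theorem}[Euclidean certificates]\label{thm:cert}
Put $b_1:=1/2$, $b_2:=4/5$, and $b_d:=(d-1)/2$ for $d\ge3$. For fixed $k$ and $d$, we have $M_d(k,\gamma)\lesssim\gamma^{-b_dk}$ as $\gamma\to0$. For $d\ge3$, also $M_d(k,\gamma)=\Omega(\gamma^{-b_dk})$.
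\end{theorem}

\subparagraph{Our approach.}
For large $k$ we build a quadtree of depth $O(1/\eps)$ in the Poincar\'e ball and rank the children of each node by their outermost points. We keep a node when the ranks along its path have sum $O_D(k)$. To stay far from an omitted point, a center set must serve the elder siblings along its path, and one center can serve only $2^{O(D)}$ of them. For small $k$ we project onto horospheres, which are copies of $\R^{D-1}$, and use Euclidean certificates.

Weak coresets are smaller because an optimal solution cannot spend more than half of its centers deep inside one branch. Those centers could be merged into one, and the saving would suffice to split every other ball in two. The lower bounds come from self-similar subsets of a horosphere.

\subparagraph{Relation to previous work.}
The closest work is Park's~\cite{Park}. From it we take the division into scale regimes, the conversion of multiplicative Euclidean certificates into additive hyperbolic guarantees, and the use of antipodal queries and distant anchor pairs in lower bounds. The certificate used there has size $k!\,O(1/\gamma)^{dk}$; see Agarwal, Har-Peled, and Varadarajan~\cite[Theorem~6.1]{AHV}. For $k=1$, Park~\cite{ParkFar} showed that strong coresets have optimal size $\Theta_D(\eps^{-(D-1)/2})$, improving on Park and Vigneron~\cite{PV}.

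In planar graph metrics, strong coresets of sizes $(k+1)^{\eps^{-O(1)}}$ and $(2/\eps)^{2^{O(k)}}$ are due to Bourneuf and Pilipczuk~\cite{BP} and to Kluk et al.~\cite{Kluk}, respectively. Both existence bounds carry over to $\mathbb H^2$~\cite{Park}, where our results sharpen them. Kluk et al.\ also give a binary-tree lower bound, on which our multilevel construction is modelled, and planar lower bounds with the same two-regime shape as $\Lambda$ for $D=2$~\cite[Theorems~1.12 and~1.13]{Kluk}. Lower bounds for general planar graphs do not transfer to $\mathbb H^2$. We adapt their reduction from coresets to comatchings~\cite[Theorem~1.14]{Kluk} in Appendix~\ref{app:cert}. Lemma~\ref{lem:frame} is a version of the packing--covering argument of Chepoi and Estellon~\cite{CE}.

\section{Preliminaries}

\subsection{Two models of hyperbolic space}
Put $d:=D-1$. We write $|x|$ for the Euclidean norm, and $B$ and $B_H$ for closed Euclidean and hyperbolic balls. In the Poincar\'e ball with origin $O$,
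\begin{equation}\label{eq:ball}
 \sinh\frac{d_H(p,q)}2=\frac{|p-q|}{\sqrt{w(p)w(q)}},\qquad
 w(p):=1-|p|^2=\cosh^{-2}\frac{d_H(O,p)}{2}\ge e^{-d_H(O,p)}.
\end{equation}
In the upper half-space, a point is $p=(y_p,z_p)\in\R^d\times(0,\infty)$, and
\begin{equation}\label{eq:half}
 \sinh\frac{d_H(p,q)}2=\frac{|p-q|}{2\sqrt{z_pz_q}},\qquad
 2\cosh d_H(p,q)=\frac{|y_p-y_q|^2+z_p^2+z_q^2}{z_pz_q}.
\end{equation}
We use $\sinh(x+u)\ge e^u\sinh x$ and $\sinh((1+u)x)\ge(1+u)\sinh x$ for $x,u\ge0$. As in~\cite{Park}, running times refer to a real RAM with elementary functions, floors, and direct addressing.

\subsection{Frames and witness sets}
We assume $n>k$, since otherwise $P$ itself is a small enough coreset. An \emph{$(r,r')$-frame} consists of $k+1$ points of $P$ at pairwise distances at least $2r$, and a partition of $P$ into at most $k$ \emph{clusters}, each contained in a ball of radius $r'$. Farthest-first traversal~\cite{Gonzalez} produces an $(R/2,R)$-frame in $O_D(nk)$ time, where $R>0$ is the cost of its first $k$ points. We call this the \emph{initial frame} and reserve the letter $R$ for its radius. Note that $R\le2\OPT_k(P)$.

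A subset $W\subseteq X$ is a \emph{$\Delta$-witness set} if $\cost_X(C)\le\cost_W(C)+\Delta$ whenever $1\le|C|\le k$. If $Q$ contains the $k+1$ points of an $(r,r')$-frame, two of them share a nearest center, so $\cost_Q(C)\ge r$. Hence \emph{the frame points, together with an $\eps r$-witness set of each cluster, form a strong $\eps$-coreset.}

For the exact exponents we need a frame with $r'$ close to $r$.

\begin{lemma}\label{lem:frame}
An $(r,r+3)$-frame with $r\ge R/2$ can be computed in $O_D(nk\log(2+R))$ time.
\end{lemma}

\begin{proof}
Work in the upper half-space. Given $r$, repeatedly take a lowest remaining point $p$ and remove all remaining points $q$ with $d_H(p,q)\le2r$. For $x:=(y_p,e^rz_p)$, equation~\eqref{eq:half} gives
\[
 2\cosh d_H(x,q)\le2e^{-r}\cosh d_H(p,q)+e^rz_p/z_q\le3e^r,
\]
so the removed points lie in $B_H(x,r+2)$. After $k$ rounds we have either a cover by $k$ balls of radius $r+2$, or $k+1$ points at pairwise distances greater than $2r$.

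Maintain $r^-\le r^+$, a packing of $k+1$ points with distances at least $2r^-$, and a cover of radius $r^++2$. The initial frame supplies $r^-=R/2$ and $r^+=R$. Bisect with the above test until $r^+-r^-\le1$, and return $r=r^-$.
\end{proof}

\section{Moderate Scale: Grids}

\begin{lemma}\label{lem:cubes}
A Euclidean ball of radius $\rho$ in $\R^m$ meets at most $(5+5\rho/s)^m$ members of any family of disjoint cubes of diameter at least $s$.
\end{lemma}

\begin{proof}
Each such cube contains a cube of volume $(s/\sqrt m)^m$ inside the concentric ball of radius $\rho+s$. The unit ball has volume at most $(2\pi e/m)^{m/2}\le(5/\sqrt m)^m$.
\end{proof}

\begin{lemma}\label{lem:net}
Every finite $X\subseteq B_H(o,r)$ has a $\Delta$-witness set of size at most $(5+5re^r/\Delta)^D$. For fixed $D$, it can be found in time linear in $|X|$ plus this bound.
\end{lemma}

\begin{proof}
Move $o$ to $O$, so that $X\subseteq B(O,r/2)$. Keep one point from each occupied cell of a grid with cell diameter $e^{-r}\Delta/2$. By~\eqref{eq:ball}, two points of $X$ in one cell are within hyperbolic distance $\Delta$. Lemma~\ref{lem:cubes} bounds the number of cells.
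\end{proof}

We will use this lemma for radii up to order $\min\{k,1/\eps\}$.

\section{Large Scale: Ranked Quadtrees and Horospherical Layers}

\subsection{Ranked quadtrees}

\begin{lemma}\label{lem:rank}
Let $\Delta\ge2$, let $L\ge1$ be an integer, and let $r\le(L+1)\Delta/2+3$. Every finite $X\subseteq B_H(o,r)$ has a $\Delta$-witness set of size at most $2^{O(DL)}\binom{k+L}{L}$, which can be found in $O_D(|X|kL)$ time.
\end{lemma}

\begin{proof}
Move $o$ to $O$ in the Poincar\'e ball. Put $\lambda:=e^{\Delta/2}\ge e$, $m:=\lceil\lambda\rceil$, and $K:=15^D$. Cover the unit ball by $2^{O(D)}$ half-open grid cubes of diameter $e^{-3}/3$. Split each cube into $m^D$ equal children, and continue for $L$ levels. A cube of level $L$ has diameter at most
\[
 e^{-3}\lambda^{-L}/3\le e^{-r}\lambda/3\le e^{-r}\sinh(\Delta/2).
\]
By~\eqref{eq:ball}, the points of $X$ in such a cube are within distance $\Delta$ of one another.

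\subparagraph{Construction.}
Order $X$ by decreasing distance from $O$, breaking ties arbitrarily. The \emph{leader} of an occupied cube is its first point. Give the occupied children of each cube the ranks $0,1,2,\dots$ in the order of their leaders. The \emph{weight} of a cube is the sum of the ranks on the path from its root. Let $W$ be the set of leaders of all cubes of weight at most $Kk$.

A child of rank $0$ has the same leader and weight as its parent, so each point of $W$ leads a level-$L$ cube of weight at most $Kk$. Each root has at most $\binom{Kk+L}{L}\le K^L\binom{k+L}{L}$ such descendants. This proves the size bound. The first $Kk+1$ children of a cube are found by $O(Kk)$ scans of its points, which proves the time bound.

\subparagraph{Correctness.}
Suppose that $d_H(p,C)>\cost_W(C)+\Delta$ for some $p\in X$. Then the level-$L$ cube of $p$ has weight $\omega>Kk$. Consider all siblings of smaller rank of the cubes on the path to $p$. They are pairwise disjoint, their leaders precede $p$, and their weights are $0,1,\dots,\omega-1$, each occurring once. Thus at least $Kk+1$ of their leaders belong to $W$, and some $c\in C$ is a nearest center for at least $K+1$ of these leaders.

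Let $q$ be one of them. We have $d_H(c,p)>d_H(c,q)+\Delta$ and $w(q)\le w(p)$, so~\eqref{eq:ball} gives $|c-p|>\lambda|c-q|$. With $\rho:=|c-p|/\lambda$, it follows that $q\in B(c,\rho)$ and $|p-q|\ge(\lambda-1)\rho$. The parent of the sibling led by $q$ contains both $p$ and $q$. That sibling therefore has diameter at least $(\lambda-1)\rho/m\ge\rho/2$. By Lemma~\ref{lem:cubes}, at most $K$ such cubes meet $B(c,\rho)$, a contradiction.
\end{proof}

\subsection{Horospherical layers}
The following simplification of the recursion in~\cite{AHV} avoids the factor $k!$.

\begin{lemma}\label{lem:crude}
For $0<\gamma\le1$, we have $M_d(k,\gamma)\le(47/\gamma)^{dk}$. A certificate of this size for $Y$ can be found in $O_d(k|Y|+\gamma^{-d})$ time.
\end{lemma}

\begin{proof}
If $k=0$ or $Y$ is a single point, return one point. Otherwise choose $a\in Y$ and a point $b\in Y$ farthest from $a$, and put $\sigma:=|a-b|$. At most $(45/\gamma)^d$ grid cells of diameter $\gamma\sigma/8$ are occupied. Return $a$, $b$, and a recursively constructed $(k-1,\gamma)$-certificate for each cell. The size bound follows by induction. Each level of the recursion takes linear time, using one reusable table of cells.

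Given $p,c_1,\dots,c_k$, choose $q\in\{a,b\}$ with $|p-q|\ge\sigma/2$. If $q$ violates~\eqref{eq:cert} for $c_i$, then $|c_i-p|>\sigma/4$. Every $q'$ in the cell of $p$ then satisfies
\[
 (1+\gamma)|c_i-q'|\ge(1+\gamma)(1-\gamma/2)|c_i-p|\ge|c_i-p|,
\]
and the certificate of that cell handles the other $k-1$ centers.
\end{proof}

Let $X\subseteq B_H(o,R)$ in the upper half-space, and let $\Delta>0$. The values $\log z_p$ for $p\in X$ lie in an interval of length $2R$. Cut this interval into at most $1+2R/\Delta$ pieces of length at most $\Delta$; the corresponding subsets of $X$ are the \emph{layers}. Move each $p$ vertically to the point $\hat p$ at the bottom height of its layer. Then $d_H(p,\hat p)\le\Delta$.

\begin{lemma}\label{lem:layer}
For each layer, take a $(k,\gamma)$-certificate of its horizontal coordinates $y_p$, and keep one input point for each selected coordinate. The resulting set $W$ satisfies, whenever $1\le|C|\le k$,
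\[
 \cost_X(C)\le\min\bigl\{\cost_W(C)+2\Delta+2\gamma,\ (1+\gamma)\cost_W(C)+(2+\gamma)\Delta\bigr\}.
\]
\end{lemma}

\begin{proof}
For $p\in X$, there is $q\in W$ in the same layer with $|y_c-y_p|\le(1+\gamma)|y_c-y_q|$ for all $c\in C$. Since $\hat p$ and $\hat q$ have equal height, also $|c-\hat p|\le(1+\gamma)|c-\hat q|$. Take $c$ nearest to $q$, and put $t:=d_H(c,\hat q)\le\cost_W(C)+\Delta$. By~\eqref{eq:half}, $\sinh(d_H(c,\hat p)/2)\le(1+\gamma)\sinh(t/2)$. Hence $d_H(c,\hat p)\le\min\{t+2\gamma,(1+\gamma)t\}$. Passing from $\hat p$ to $p$ adds at most $\Delta$.
\end{proof}

\section{Combining the Scale Regimes}

\subsection{Strong coresets}
In each case below, the coreset consists of the points of a frame and the sets selected from its clusters.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Use the initial frame. We need an $(\eps R/2)$-witness set for each cluster.

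Let $k\le1/\eps$. If $R\le k$, Lemma~\ref{lem:net} gives at most $(5+10e^k/\eps)^D$ points per cluster. If $R>k$, apply Lemmas~\ref{lem:crude} and~\ref{lem:layer} with $\Delta=\eps R/8$ and $\gamma=k\eps/8\le\Delta$. This gives at most $(1+16/\eps)(376/(k\eps))^{dk}$ points per cluster. Since $\log(1/\eps)\le k+\log\frac1{k\eps}$, the total size is $e^{O(\Lambda)}$ in both cases.

Let $k>1/\eps$. If $R<4/\eps$, Lemma~\ref{lem:net} gives $2^{O(D/\eps)}$ points per cluster. Otherwise, Lemma~\ref{lem:rank} with $\Delta=\eps R/2$ and $L=\lceil4/\eps\rceil$ gives at most $2^{O(DL)}(1+k\eps)^L$ points per cluster. Since $\log k\le\log(k\eps)+1/\eps$, the total size is again $e^{O(\Lambda)}$. The time bound follows from the same lemmas.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:k}]
If $R<2h$, the initial frame and Lemma~\ref{lem:net} give size $k2^{O(Dh)}$, which suffices because $k\le h(k/h)^h$. Otherwise use the $(r,r+3)$-frame of Lemma~\ref{lem:frame}, for which $r\ge h$. Apply Lemma~\ref{lem:rank} with $L=h-1$ and $\Delta=2r/h$. Then $2\le\Delta\le\eps r$, and the cluster radius $r+3$ equals $(L+1)\Delta/2+3$. The total size is at most
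\[
 2^{O(Dh)}k\binom{k+h-1}{h-1}=2^{O(Dh)}h\binom{k+h-1}{h}\le\bigl(2^{O(D)}k/h\bigr)^h.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the strong upper bound in Theorem~\ref{thm:eps}]
Use the initial frame and Lemma~\ref{lem:layer} with $\Delta=\eps R/12$ and $\gamma=\eps/2$. Then $\cost_P(C)\le(1+\eps/2)\cost_Q(C)+\eps R/4\le(1+\eps)\cost_Q(C)$. The size is $O(k/\eps)M_d(k,\eps/2)$, and Theorem~\ref{thm:cert}, proved in Appendix~\ref{app:cert}, gives the claim.
\end{proof}

\subsection{Weak coresets}
Fix half-space coordinates and an $(r,r+3)$-frame from Lemma~\ref{lem:frame}, whose balls have centers $o_i$. For $y\in\R^d$, put $\omega(y):=\min_i|o_i-(y,0)|$. Call $c\in\Hd$ \emph{deep at $y$} if $|c-(y,0)|\le\omega(y)/2000$.

\begin{lemma}\label{lem:deep}
Let $Q\subseteq P$ contain the frame points, and let $C$ be optimal for $Q$. For every $y$, at most $\lfloor k/2\rfloor$ centers of $C$ are deep at $y$.
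\end{lemma}

\begin{proof}
Put $t:=\OPT_k(Q)\ge r$. Horizontal translations and dilations are isometries, so assume that $y=0$ and $\omega(y)=200$. Let $x:=(0,1)$. For all $b,q\in\Hd$, equation~\eqref{eq:half} gives
\[
 2\cosh d_H(x,q)=\frac{|q|^2+1}{z_q},\qquad 2\cosh d_H(b,q)\ge\frac{|b-q|^2}{|b|\,z_q}.
\]
Suppose that $q\in Q$ is within distance $t$ of a deep center $c$; thus $|c|\le1/10$. If $|q|>1$, taking $b=c$ gives $2\cosh t\ge\frac52|q|^2/z_q>2\cosh d_H(x,q)$. If $|q|\le1$, take $b=o_i$ with $d_H(o_i,q)\le t+3$. Since $|o_i|\ge200$, we obtain $2\cosh(t+3)\ge50/z_q$, and hence $\cosh d_H(x,q)\le1/z_q\le(e^3/25)\cosh t$. In both cases $d_H(x,q)<t$. So the single center $x$ serves all these points at a radius smaller than $t$.

Any other center $c$ can be replaced by two centers serving $Q\cap B_H(c,t)$ at a radius smaller than $t$. Indeed, choose a hyperplane through $c$ that avoids $Q\setminus\{c\}$, and move $c$ slightly along its normal in each of the two directions.

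If there were $m>k/2$ deep centers, these replacements would use at most $1+2(k-m)\le k$ centers, contradicting optimality.
\end{proof}

\begin{proof}[Proof of the weak upper bound in Theorem~\ref{thm:eps}]
Constants may depend on $k$ and $D$. Put $\Delta:=\eps R/10$. If $R\le2$, Lemma~\ref{lem:net} gives a strong coreset of size $O(\eps^{-D})$. If $\Delta\ge1$, Lemmas~\ref{lem:crude} and~\ref{lem:layer} with $\gamma=1$ give one of size $O(1/\eps)$. Assume therefore that $R>2$ and $\gamma:=\Delta<1$, so that $\gamma>\eps/5$.

Divide the initial clusters into $O(1/\eps)$ layers of width $\Delta$. Consider a layer with bottom height $z$. By~\eqref{eq:half}, its horizontal diameter is at most $2z\sinh(R+\Delta)\le ze^{2R}$. As $\omega$ is $1$-Lipschitz, the values $\max\{\omega(y_p),z\}$ in the layer lie in $O(R)$ dyadic intervals $[s,2s)$. The coordinates $y_p$ belonging to one interval lie within $2s$ of the points $y_{o_i}$, so they occupy $O(\gamma^{-d})$ grid cells of diameter $\gamma s/4000$. In each cell, keep input points forming a $(\lfloor k/2\rfloor,\gamma)$-certificate of these coordinates. Let $Q$ consist of the kept points and the points of the $(r,r+3)$-frame. Since $R\gamma^{-d}=O(\eps^{-d})$,
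\[
 |Q|=O(\eps^{-D})\,M_d(\lfloor k/2\rfloor,\eps/5),
\]
which has the required size by Theorem~\ref{thm:cert}.

Let $C$ be optimal for $Q$, with cost $t\ge R/2>1$, and let $p\in P$ belong to the layer and interval above. Put $f_c(y):=(|y-y_c|^2+z_c^2+z^2)^{1/2}$. By Lemma~\ref{lem:deep}, the cell of $p$ contains a point $q\in Q$ with
\[
 f_c(y_p)\le(1+\gamma)f_c(y_q)
\]
for every $c\in C$ that is deep at $y_p$. This inequality also holds for the other centers, because $f_c$ is $1$-Lipschitz and they satisfy $f_c(y_p)\ge s/2000$. Take $c$ nearest to $q$. By~\eqref{eq:half} and $\tanh1>2/3$,
\[
 \cosh d_H(c,\hat p)\le(1+\gamma)^2\cosh(t+\Delta)\le\cosh(t+\Delta+3\gamma).
\]
Thus $d_H(p,C)\le t+5\Delta\le(1+\eps)t\le(1+\eps)\OPT_k(P)$.
\end{proof}

\section{Lower Bounds}

A finite set $X\subseteq B_H(o,t)$, where $t>0$, is \emph{$m$-exposed} if for each $p\in X$ there is a set $C_p$ of at most $m$ centers that covers $X\setminus\{p\}$ at radius $t$ and satisfies $d_H(p,C_p)>(1+\eps)t$. Clearly $\Ns(m,\eps)\ge|X|$. The next lemma is Park's anchor-pair argument~\cite{Park}, which we include for completeness.

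\begin{lemma}\label{lem:anchor}
If $X$ is $m$-exposed and $k\ge2m\ge2$, then $\Nw(k,\eps)\ge(k-2m+1)|X|$.
\end{lemma}

\begin{proof}
Let $P$ consist of $g:=k-2m+1$ isometric copies of $X$ and $m$ pairs of points at distance $2t$. The \emph{base point} of a copy is the image of $o$, and that of a pair is its midpoint. Place the base points at least $20t$ apart. They show that $\OPT_k(P)\le t$.

Let $Q$ be a weak coreset. Suppose that $Q$ omits a point $b$ of a pair, or an entire copy containing a point $b$. From an optimal solution for $Q$, delete the centers within $3t$ of $b$; they serve no point of another copy or pair. If $b$ has a partner in $Q$, then some center was deleted, and we add the partner as a center. The result is optimal for $Q$ and has distance at least $2t$ from $b$, a contradiction.

Hence $Q$ contains $g+2m=k+1$ points at pairwise distances at least $2t$, and $\OPT_k(Q)=t$. If $Q$ omits a point $p$ of a copy, then $C_p$ and the other $g-1+m$ base points form an optimal solution for $Q$ at distance more than $(1+\eps)t$ from $p$. Therefore $Q=P$.
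\end{proof}

\subsection{Stacking patterns on a horosphere}
For $\lambda>1$, an \emph{$(m,\lambda,S)$-pattern} is a finite set $Y\subseteq B(0,S-1)\subset\R^d$ with the following property. For each $y\in Y$, there are at most $m$ balls $B(c,\rho)$ with $1\le\rho\le S$ and $|c-y|\ge\lambda\rho+1$ that together cover $B(y',1)$ for all $y'\in Y\setminus\{y\}$.

\begin{lemma}\label{lem:stack}
Let $Y_j$ be an $(m_j,\lambda,S)$-pattern for $0\le j<L$, and suppose that
\begin{equation}\label{eq:gap}
 t\ge L\log S+1,\qquad \eps t<\log\frac{3+\lambda^2}{4}.
\end{equation}
Then $X:=\{(\sum_jS^jy_j,\,1):y_j\in Y_j\}$ has $\prod_j|Y_j|$ points and is $(\sum_jm_j)$-exposed at radius $t$.
\end{lemma}

\begin{proof}
Fix $y=\sum_jS^jy_j$. For each $j$, scale the balls of $y_j$ by $S^j$ and translate them by $\sum_{i>j}S^iy_i$. The digits below position $j$ contribute a vector of norm less than $S^j$. Hence these balls cover every sum whose highest digit differing from that of $y$ is in position $j$. Moreover, each resulting ball $B(c,\rho)$ satisfies
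\begin{equation}\label{eq:stacked}
 |c-y|\ge\lambda\rho,\qquad 1\le\rho\le S^L\le\sinh t.
\end{equation}
In particular, distinct digit sequences give distinct points.

For such a ball, let $z$ be the smaller root of $z^2-2z\cosh t+1+\rho^2=0$. Then $z>0$ and $z^2\le1+\rho^2$. By~\eqref{eq:half}, for every $y'\in\R^d$,
\[
 \frac{\cosh d_H((c,z),(y',1))}{\cosh t}=1+\frac{|y'-c|^2-\rho^2}{1+\rho^2+z^2}.
\]
This ratio is at most $1$ for $y'\in B(c,\rho)$, and at least $(3+\lambda^2)/4>e^{\eps t}$ for $y'=y$. Since $\cosh((1+\eps)t)\le e^{\eps t}\cosh t$, the centers $(c,z)$ expose $(y,1)$. Finally, the case $c=0$, $\rho=\sinh t$ of the same formula shows that $X$ lies in a ball of radius $t$.
\end{proof}

We use three patterns. In the last two, $A\ge36$, $\lambda=1+1/A$, and $S=2A$.
\begin{itemize}
\item \emph{Line.} For any $\lambda>1$, the points $j(\lambda+1)e_1$ with $0\le j\le m$ form an $(m,\lambda,m(\lambda+1)+1)$-pattern. Use unit balls around the other points.

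\item \emph{Sphere} ($d\ge2$, $m=1$). Choose at least $(A/16)^{(d-1)/2}$ unit vectors $u$ at pairwise distances at least $4/\sqrt A$, by lifting a maximal separated subset of the unit ball of $\R^{d-1}$. Take the points $Au$. For $u'\ne u$ we have $|Au+Au'|\le2A-4$, so the ball $B(-Au,2A-3)$ works for $Au$.

\item \emph{Grid} ($d\le2$, $m=d+1$). Take $6d\cdot\{0,\dots,\lfloor A/36\rfloor\}^d$, which has at least $(A/36)^d$ points and diameter at most $A/d$. For $y$, use the balls $B(y+Av_i,A-2)$, where the unit vectors $v_i$ form a regular simplex. For $v=y'-y\ne0$, some $i$ has $v_i\cdot v\ge|v|/d$, and then $|Av_i-v|^2\le A^2-A|v|/d\le(A-3)^2$.
\end{itemize}
For the sphere and grid patterns, the second condition in~\eqref{eq:gap} holds whenever $\eps t\le1/(4A)$.

Stacking $k$ sphere patterns with $A=1/(2\gamma)$ also proves the lower bound in Theorem~\ref{thm:cert}. By~\eqref{eq:stacked}, a $(k,\gamma)$-certificate of the stacked Euclidean set must contain all of its points.

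\subsection{The three lower bounds}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:k}]
The bound is trivial for $k<2h$. Otherwise put $m:=\lfloor k/(2h)\rfloor$ and $L:=h-1$. Stack $L$ line patterns, with $t=L\log S+1$. As $\lambda\to\infty$, we have $\eps t=\eps L\log\lambda+O(1)$, whereas $\log((3+\lambda^2)/4)=2\log\lambda-O(1)$. Since $\eps L<2$, condition~\eqref{eq:gap} holds for large $\lambda$. Lemma~\ref{lem:anchor} gives
\[
 \Nw(k,\eps)\ge(k-2mL+1)(m+1)^L\ge\frac kh\left(\frac{k}{2h}\right)^{h-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:eps}]
We construct $m$-exposed sets for fixed $m\ge1$, and then take $m=k$ for strong coresets and $m=\lfloor k/2\rfloor$ for weak coresets. Put $t:=(m+2)\log(1/\eps)$ and $A:=1/(4\eps t)$. For small $\eps$, Lemma~\ref{lem:stack} applies to any $L\le m$ sphere or grid patterns, and $S^L\le\eps^2e^t$. Up to logarithms, a sphere pattern uses one center and contributes a factor $\eps^{-(D-2)/2}$. For $D\le3$, a grid pattern uses $D$ centers and contributes $\eps^{-(D-1)}$.

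One further center can contribute $\eps^{-(D-1)/2}$, as follows. Let $X$ be a stacked set, possibly with $L=0$. Put $r:=(1+2\eps)t-1$, $o:=(0,e^r)$, and $x_0:=(0,1)$. Every $c\in B_H(o,1)$ has $z_c\ge e^{r-1}$, so~\eqref{eq:half} gives
\[
 |d_H(c,x)-d_H(c,x_0)|=O(S^Le^{-r})=O(\eps^2)\qquad(x\in X).
\]
Choose $\Omega((\eps t)^{-(D-1)/2})$ unit directions $u$ at $o$ with pairwise distances at least $K\sqrt{\eps t}$, where $K$ is a large constant. For each $u$, rotate about $o$ so that $x_0$ moves to the point $x_u$ in direction $u$, and let $X_u$ be the image of $X$. Let $c_u$ lie at distance $1$ from $o$ in direction $-u$. The law of cosines gives
\[
 \cosh d_H(c_u,x_v)=\cosh(r+1)-\tfrac12|u-v|^2\sinh1\sinh r.
\]
Thus $d_H(c_u,x_u)=(1+2\eps)t$, and $d_H(c_u,x_v)\le(1-\eps)t$ for $v\ne u$. For small $\eps$, the union of the sets $X_u$ lies in $B_H(o,t)$, and a point of $X_u$ is exposed by its rotated centers together with $c_u$.

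For $D\ge4$, use this extra center and $m-1$ sphere patterns. The exponent of $1/\eps$ is $m(D-2)/2+1/2$. For $D\le3$, use $\lfloor m/D\rfloor$ grid patterns. Use the first remaining center, if any, as the extra center, and the second, if any, for a sphere pattern. The exponent is at least $m(D-1)/D$, as claimed.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Take $\eps_0\le10^{-8}$. The cases $D=2$, $k\in\{2,3\}$ follow from Theorem~\ref{thm:eps} if $\eps_0$ is small enough. In all other cases, put
\[
 k':=\min\{k,1/\eps\},\qquad L:=\lceil10^{-8}k'\rceil,\qquad A:=(4\eps L)^{-1/2},\qquad t:=LA.
\]
Then $\eps L\le2\cdot10^{-8}$ and $L\le k'$. Hence $A\ge36^2$ and $\log A=\Omega(\log\frac2{k'\eps})$. Also $\eps t=1/(4A)$, so~\eqref{eq:gap} holds.

For $D\ge3$, stack $L$ sphere patterns, each with at least $A^{(D-2)/4}$ points. For $D=2$, stack $L$ grid patterns, each with at least $A^{1/2}$ points. At most $k/2$ exposing centers are used, so Lemma~\ref{lem:anchor} gives
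\[
 \log\Nw(k,\eps)=\Omega\Bigl(k'D\log\frac{2}{k'\eps}\Bigr).
\]
This is $\Omega(\Lambda)$ for $k\eps\le36$. For $k\eps>36$ it is $\Omega(D/\eps)$, and Theorem~\ref{thm:k} with $h\le3/\eps$ also gives $\log\Nw\ge h\log(k\eps/6)\ge\eps^{-1}\log(k\eps)$. Averaging the two bounds completes the proof.
\end{proof}

\section{Conclusion}
The optimal size of hyperbolic $k$-center coresets is $e^{\Theta(\Lambda)}$, with a change of regime at $k\approx1/\eps$. At fixed accuracy and dimension it is $\Theta(k^{\lceil2/\eps\rceil})$. As $\eps\to0$, each center contributes a factor $\eps^{-\beta_D}$ to strong coresets, and each pair of centers contributes the same factor to weak coresets.

Three questions remain. We have not determined the constant $\beta_3$, for which our bounds are $2/3$ and $4/5$. The difficult configuration consists of two nearly tangent discs in the plane, and resembles the point--line minimal distance problem~\cite{CPZ,Pohoata}. In the other dimensions, the term of the exponent that is independent of $k$ is still open; for strong coresets and $D\ge4$, the remaining gap is a factor $\eps^{-1/2}$, up to logarithms. Finally, it would be useful to attain the bounds of Theorem~\ref{thm:eps} by an algorithm as fast as that of Theorem~\ref{thm:main}.

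\appendix

\section{Proof of the Euclidean Certificate Bound}\label{app:cert}
We prove the upper bound of Theorem~\ref{thm:cert}. All constants in this appendix may depend on $k$ and $d$. Put $\beta:=b_d$ and $\delta:=\gamma/4$, and assume that $\delta$ is sufficiently small.

\subsection{Reduction to uniform comatchings}
A \emph{$k$-comatching} is a finite set $X\subset\R^d$ in which each point $p$ carries unit vectors $u_1^p,\dots,u_k^p$ and radii $\rho_1^p,\dots,\rho_k^p>0$, such that every $q\in X\setminus\{p\}$ satisfies
\begin{equation}\label{eq:block}
 u_i^p\cdot(q-p)>\delta\rho_i^p+\frac{|q-p|^2}{2\rho_i^p}
\end{equation}
for some $i$. We then say that $i$ \emph{blocks $q$ for $p$}. This implies
\begin{equation}\label{eq:range}
 \delta\rho_i^p<|q-p|<2\rho_i^p.
\end{equation}
Let $F(k)$ be the supremum of the sizes of $k$-comatchings, so that $F(0)=1$. By the next lemma, it suffices to prove $F(k)\lesssim\delta^{-\beta k}$.

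\begin{lemma}
If $F=F(k)$ is finite, then $M_d(k,\gamma)=O(F\log(2F))$.
\end{lemma}

\begin{proof}
For a query $(p,c_1,\dots,c_k)$ on $Y$, let $S$ be the set of $q\in Y$ satisfying~\eqref{eq:cert}. Then $p\in S$, and a certificate is a set meeting every such $S$. Keep one query for each distinct set, and denote their points and sets by $p_a$ and $S_a$. If $q$ violates~\eqref{eq:cert} for $c_i$, then $|c_i-q|^2<(1-\gamma/2)|c_i-p|^2$. This is~\eqref{eq:block} with $\rho_i^p=|c_i-p|$ and $u_i^p=(c_i-p)/\rho_i^p$.

Join distinct queries $a,b$ when $p_a\in S_b$ or $p_b\in S_a$. An independent set in this graph yields a comatching, so it has size at most $F$. By the Motzkin--Straus theorem~\cite{MS}, two queries $a,b$ drawn independently from any one distribution are equal or adjacent with probability at least $1/F$. By symmetry, $\Pr[p_b\in S_a]\ge1/(2F)$. The minimax theorem now gives a probability measure on $Y$ under which every $S_a$ has mass at least $1/(2F)$. Complements of unions of $k$ open balls have bounded VC-dimension. Hence the $\eps$-net theorem~\cite{HW} provides $O(F\log(2F))$ points meeting every $S_a$.
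\end{proof}

\subparagraph{The line.}
Let $d=1$, and scale a comatching so that its extreme points are $0$ and $1$. For a point within $\delta/4$ of one end, the index blocking the other end blocks nothing within distance $\delta/4$, by~\eqref{eq:range}. So each of these two end intervals contains at most $F(k-1)$ points. Cut the remainder into $O(\delta^{-1}\log(1/\delta))$ intervals, each of length at most $\delta/2$ times its distance from $\{0,1\}$. For a point in such an interval, two different indices block $0$ and $1$, and neither blocks anything in the interval. With $F(-1):=0$, we obtain
\[
 F(k)\le2F(k-1)+O(\delta^{-1}\log(1/\delta))F(k-2).
\]
Hence $F(k)\lesssim\delta^{-k/2}$. From now on, $d\ge2$.

A comatching is \emph{uniform} if its radii $\rho_i^p=\rho_i$ do not depend on $p$.

\begin{lemma}
If uniform $j$-comatchings have size $\lesssim\delta^{-\beta j}$ for all $j\le k$ and all small $\delta$, then $F(k)\lesssim\delta^{-\beta k}$.
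\end{lemma}

\begin{proof}
Scale a $k$-comatching to have diameter $1$. Radii exceeding $1/\delta$ block nothing, so replace them by $1$. For each $p$, one of the intervals $(\delta^{2l+2},\delta^{2l}]$ with $1\le l\le k+1$ contains none of its radii. Call the radii above this interval \emph{large}. By~\eqref{eq:range}, $p$ has at least one large radius. Pass to a constant fraction of the points with the same $l$ and the same number $j\ge1$ of large radii.

Take a grid with cell diameter $\delta^{2l+1}$. Large radii block nothing within a cell, so each cell contains at most $F(k-j)$ points. Among the $2^d$ parity classes of cells, take one with the most occupied cells, and choose a point from each of these cells. The chosen points are more than $2\delta^{2l+2}$ apart, so they form a $j$-comatching using only large radii. Round these radii up to powers of two, which preserves~\eqref{eq:block} with $\delta/2$ in place of $\delta$. Each radius then takes $O(\log(1/\delta))$ values, so the chosen points split into polylogarithmically many uniform comatchings. Thus $F(k)\lesssim\max_{j\ge1}\delta^{-\beta j}F(k-j)$, and induction completes the proof.
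\end{proof}

\subsection{States and a potential}
Fix a uniform $k$-comatching. We repeatedly pass from the current set $X$ to a nonempty subset $X'$, at \emph{cost} $|X|/|X'|$, until only one point remains. We will show that the product of the costs is $\lesssim\delta^{-\beta k}$.

\subparagraph{Angles.}
Put $\angle_{ij}^p:=\min_\pm|u_i^p\pm u_j^p|$, which satisfies the triangle inequality. For $i\ne j$, round $\min\{1,\angle_{ij}^p\}$ down to a number $2^l\delta$ with $l\ge0$, using $\delta$ if there is none. At polylogarithmic cost, the rounded values do not depend on $p$. Let $\theta_{ij}$ be the minimum, over all chains of indices from $i$ to $j$, of the largest rounded value on the chain, and let $\theta_{ii}:=0$. Then $\theta\le1$ is an ultrametric, and for all $p$,
\begin{equation}\label{eq:theta}
 \angle_{ij}^p=O(\theta_{ij}),\qquad\text{and}\qquad \angle_{ij}^p\ge\theta_{ij}\quad\text{if }\theta_{ij}>\delta.
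\end{equation}

\subparagraph{States.}
A \emph{state} consists of a subset $X$, a set $I$ of indices that suffices to block all ordered pairs of distinct points of $X$, a scale $\sigma>0$, and, for each $i\in I$, an aperture $\alpha_i\in(0,1]$ and a unit vector $u_i$. We require, for all $p,q\in X$ and $i\in I$,
\begin{equation}\label{eq:state}
 |u_i^p-u_i|=O(\alpha_i),\qquad \|q-p\|=O(\sigma),\qquad\text{where}\quad
 \|v\|:=\max\Bigl\{|v|,\ \max_{j\in I}\frac{|u_j\cdot v|}{\alpha_j}\Bigr\}.
\end{equation}
An index $i\in I$ is \emph{active} if $\rho_i\ge\sigma$, and \emph{waiting} otherwise. Waiting indices have aperture $1$. Let $r$ be the largest waiting radius, or $0$ if no index is waiting.

In any norm on $\R^d$, a set of diameter $\sigma$ splits into $O(\lambda^d)$ sets of diameter at most $\sigma/\lambda$, for every $\lambda\ge1$. We can therefore perform the following operations.
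\begin{itemize}
\item \emph{Shrinking} divides $\sigma$ by $\lambda$, at cost $O(\lambda^d)$.
\item \emph{Normalizing} makes the constants in~\eqref{eq:state} as small as any prescribed constant, at cost $O(1)$. Split $X$ according to the vectors $u_i^p$, reset all $u_i:=u_i^{p_0}$ for one point $p_0$ of the chosen part, and shrink by a constant. Resetting changes the norm only by a constant factor.
\item \emph{Transferring} lowers $\alpha_j$ to $\max\{\alpha_i,\theta_{ij}\}$, if this is smaller, at cost $O(1)$. By~\eqref{eq:theta}, it suffices to fix a sign and put $u_j:=\pm u_i$.
\item \emph{Thinning} divides by $\lambda$ the common aperture $\alpha$ of a set of indices whose pairwise $\theta$-distances are at most $\alpha/\lambda$, at cost $O(\lambda^d)$. For one index $i$ of the set, split the vectors $u_i^p$ into $O(\lambda^{d-1})$ caps of radius $\alpha/\lambda$ and reset $u_i$. Split the range of $u_i\cdot p$, of length $O(\alpha\sigma)$, into $\lceil\lambda\rceil$ equal intervals. Then transfer to the other indices.
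\end{itemize}
We will perform only $O(1)$ operations, so all implied constants remain bounded.

Put $\tau_i:=\min\{1,\alpha_i\sigma/\rho_i\}$. To \emph{clean} a state, replace the aperture of each active $j$ by $\min_i\max\{\alpha_i,\theta_{ij}\}$, the minimum being over active $i$. Then normalize and delete every index with $\tau_i\le\delta$. A deleted index blocks nothing, because $u_i^p\cdot(q-p)\le\alpha_i\sigma\le\delta\rho_i$.

By the ultrametric inequality, a clean state satisfies $\alpha_j\le\max\{\alpha_i,\theta_{ij}\}$ for all active $i,j$. Consequently, two distinct active indices are either
\[
 \text{\emph{aligned}: }\ \alpha_i=\alpha_j>\theta_{ij},\qquad\text{or}\qquad
 \text{\emph{transverse}: }\ \max\{\alpha_i,\alpha_j\}\le\theta_{ij}.
\]
Alignment is transitive. A transverse pair in a clean state has $\theta_{ij}\ge\tau_i>\delta$.

\subparagraph{The potential.}
Define
\[
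 \kappa:=\max\Bigl\{1,\ \max_{i\ne j\in I}\frac{\min\{\alpha_i,\alpha_j\}}{\max\{\theta_{ij},\sigma/\rho_i,\sigma/\rho_j\}}\Bigr\},\qquad
 \Psi:=\kappa^{d-2\beta}\prod_{i\in I}\max\{1,\tau_i/\delta\}^{\beta}.
\]
Note that $d-2\beta>0$, so cleaning does not increase $\Psi$. A pair contributes at most $1$ to $\kappa$ if it is transverse or if one of its radii is at most $\sigma$. The factor $\kappa$ pays for thinning an aligned pair until it becomes transverse or the quadratic term in~\eqref{eq:block} becomes useful.

\subsection{Three cheaper refinements}

\begin{lemma}[Transverse pair]\label{lem:transverse}
Let $a,b$ be transverse with $\theta_{ab}>\delta$, and assume that $d\ge3$ or $\alpha_b=\theta_{ab}$. Suppose that every other $j\in I$ satisfies $\alpha_j\rho_j\le\sigma/\lambda$, and either $\alpha_j=1$ or $\alpha_j=\alpha_b\ge\theta_{bj}$. Then shrinking by $\lambda$ costs $O(\lambda^{d-1})$.
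\end{lemma}

\begin{proof}
Normalize so that $|u_i^p-u_i|\le\alpha_i/14$. Then $|u_i^p\cdot e|\le2\alpha_i\|e\|$ for every vector $e$. By~\eqref{eq:theta}, the sine of the angle between $u_a$ and $u_b$ is at least $\theta_{ab}/\sqrt2$. Hence some $v_0$ with $|v_0|\le3$ satisfies $u_a\cdot v_0=-\alpha_a$ and $u_b\cdot v_0=-\alpha_b$.

There is also a unit vector $v_1\perp u_a$ with $-O(\alpha_b)\le u_b\cdot v_1\le0$. If $d\ge3$, take it orthogonal to $u_b$ as well; if $\alpha_b=\theta_{ab}$, only its sign needs to be chosen. Put $v:=v_0+4v_1$. Then
\[
 1\le|v|\le7,\qquad\|v\|=O(1),\qquad u_i^p\cdot v\le-\alpha_i/2\quad(i\in\{a,b\},\ p\in X).
\]

Split $X$ into $O(\lambda^{d-1})$ classes of diameter at most $\sigma/\lambda$ in the quotient norm of $\R^d/\R v$. Two points of one class can be named so that $q-p=sv+e$ with $s\ge0$ and $\|e\|\le\sigma/\lambda$. Suppose that $s>4\sigma/\lambda$. Then $u_i^p\cdot(q-p)<0$ for $i\in\{a,b\}$, so another index $j$ blocks $q$ for $p$. Therefore
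\[
 \frac{s^2}{8\rho_j}\le\frac{|q-p|^2}{2\rho_j}<u_j^p\cdot(q-p)=O(\alpha_js),
\]
and $s=O(\alpha_j\rho_j)=O(\sigma/\lambda)$. Thus each class has $\|\cdot\|$-diameter $O(\sigma/\lambda)$.
\end{proof}

The other two lemmas use coordinates adapted to an active index $a$ with aperture $\alpha$. Normalize, place the origin at a point of $X$, and take $u_a$ as the last coordinate vector. Write
\[
 p=(\sigma x_p,\alpha\sigma z_p),\qquad u_a^p=\mu_p(\alpha g_p,1),
\]
where $x_p,g_p\in\R^{d-1}$, $|x_p|,|z_p|,|g_p|\le1$, and $1/2\le\mu_p\le1$. Then
\[
 u_a^p\cdot(q-p)=\mu_p\alpha\sigma\,\ell_p(q),\qquad \ell_p(q):=z_q-z_p+g_p\cdot(x_q-x_p).
\]
Call a subset \emph{$\lambda$-flat} if all its points $p,q$ satisfy
\begin{equation}\label{eq:flat}
 |x_p-x_q|+|g_p-g_q|=O(\lambda^{-1}),\qquad|\ell_p(q)|=O(\lambda^{-2}).
\end{equation}
Such a subset has Euclidean diameter $O(\sigma/\lambda)$. Its vectors $u_a^p$ differ by $O(\alpha/\lambda)$, and its width along any one of them is $O(\alpha\sigma/\lambda^2)$.

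We partition according to $\phi_p:=x_p-2g_p\in\R^{d-1}$. This is Minty's parametrization of a monotone set~\cite{Minty}, used here in the spirit of Dudley's approximation of convex bodies~\cite{Dudley}.

\begin{lemma}[Aligned pair]\label{lem:aligned}
Suppose that $a,b$ are the only active indices and have common aperture $\alpha$. If $\theta_{ab}\le\alpha/\lambda$, $\alpha\rho_b\le\sigma$, and $r\le\sigma/\lambda$, then thinning $\{a,b\}$ and shrinking, both by $\lambda$, cost $O(\lambda^{d+1})$ together.
\end{lemma}

\begin{proof}
At cost $O(\lambda^{d-1})$, all $\phi_p$ lie within $1/\lambda$ of one vector $\phi_0$. At further cost $O(\lambda^2)$, the numbers $\psi_p:=z_p+|x_p-\phi_0|^2/4$ differ by at most $\lambda^{-2}$. Fix $p,q$ and put $\xi:=|x_q-x_p|$. Since $(x_p-\phi_0)/2=g_p+O(1/\lambda)$, expanding $\psi_q-\psi_p$ gives
\begin{equation}\label{eq:parabola}
 \ell_p(q)=-\xi^2/4+O(\xi/\lambda+\lambda^{-2}).
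\end{equation}
Suppose that $\xi\ge K/\lambda$ for a sufficiently large constant $K$. Then $-\xi^2/3<\ell_p(q)<0$, so $a$ does not block $q$ for $p$. No waiting index does, by~\eqref{eq:range}. Put $\zeta:=|q-p|/\sigma\ge\xi$. Using $u_b^p=\pm u_a^p+O(\alpha/\lambda)$, we get
\[
 u_b^p\cdot(q-p)\le\alpha\sigma\bigl(\zeta^2/3+O(\zeta/\lambda)\bigr)\le\frac{\alpha\sigma\zeta^2}{2}\le\frac{|q-p|^2}{2\rho_b}.
\]
So $b$ does not block $q$ either, a contradiction. Hence $\xi=O(1/\lambda)$. The bound on $\phi_p-\phi_q$ and~\eqref{eq:parabola} now show that the subset is $\lambda$-flat. Reset $u_a$ and transfer the new aperture to $b$.
\end{proof}

\begin{lemma}[Single index]\label{lem:single}
Suppose that a clean state has exactly one active index $a$. At cost $\lesssim\Psi/\Psi'$, we can pass to a state of potential $\Psi'$ in which $\tau_a\le\delta$ or another index is active.
\end{lemma}

\begin{proof}
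Call $p,q$ \emph{far} if $|p-q|>2r$. Only $a$ can block a far pair, so $\ell_p(q)>0$ and $\ell_q(p)>0$. Direct expansion gives
\[
 |\phi_p-\phi_q|^2=|x_p-x_q|^2+4|g_p-g_q|^2+4\bigl(\ell_p(q)+\ell_q(p)\bigr).
\]
Thus, if $\phi$ varies by $O(1/\lambda)$ on a subset $Z$, all far pairs of $Z$ satisfy~\eqref{eq:flat}. If $r=0$, then $Z$ is $\lambda$-flat. The same is true if $Z$ has diameter greater than $8r$. Indeed, for a pair $p,q$ that is not far, some $o\in Z$ has $|o-p|>4r$ and is far from both, and
\[
 \ell_p(q)=\ell_o(q)-\ell_o(p)+(g_p-g_o)\cdot(x_q-x_p).
\]

Subdivide dyadically a cube of side $O(1)$ containing all $\phi_p$. Index the levels by $\lambda=1,2,4,\dots$, so that level $\lambda$ has $\lambda^{d-1}$ cells. Stop at a cell when $\lambda^2\ge\tau_a/\delta$, or when $r>0$ and the points $p$ with $\phi_p$ in the cell have diameter at most $8r$. There are $O(\log(1/\delta))$ levels. Hence, for some $\lambda$ with $\lambda^2\le4\tau_a/\delta$, we can pass to a stopped cell of level $\lambda$ at cost $\lesssim\lambda^{d-1}$.

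The parent of this cell was not stopped, so it is $(\lambda/2)$-flat. It follows that the cell is $\lambda$-flat and that $r=O(\sigma/\lambda)$. Both statements are trivial if $\lambda=1$. Put $\sigma':=\max\{r,\sigma/\lambda\}$ if $\lambda^2\ge\tau_a/\delta$, and $\sigma':=r$ otherwise. In either case the chosen points have diameter $O(\sigma')$, and $\sigma'=O(\sigma/\lambda)$. They therefore form a state with scale $\sigma'$ and aperture
\[
 \alpha_a':=\min\{1,\alpha\sigma/(\lambda^2\sigma')\}.
\]
In this state $\tau_a'\le\tau_a/\lambda^2$, and either $\tau_a'\le\delta$ or another index is active. Since $\kappa=1$ in both states, $\Psi/\Psi'\ge(\lambda^2/4)^\beta=\Omega(\lambda^{d-1})$.
\end{proof}

\subsection{The refinement process}
Start with all $k$ indices and a scale exceeding all radii and the diameter. Then $\Psi=\delta^{-\beta k}$. Alternate cleaning with the following moves until $I$ is empty, at which point $|X|=1$ and $\Psi=1$.

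Let $J$ be the number of active indices. If $J=0$, then $X$ has diameter less than $2r$ by~\eqref{eq:range}; set $\sigma:=r$, which leaves $\Psi$ unchanged. If $J=1$, apply Lemma~\ref{lem:single}. If $J\ge2$, exactly one row of Table~\ref{tab:moves} applies, because alignment is transitive. Perform its operations with the least $\lambda$ at which one of the following events occurs:
\begin{enumerate}
\item some $\tau_i$ reaches $\delta$;
\item a waiting index becomes active;
\item an aligned pair becomes transverse;
\item in row (d), $\kappa$ reaches $1$.
\end{enumerate}

\begin{table}[ht]
\centering
\begin{tabular}{@{}llllc@{}}
\toprule
 & Situation & Operations & Cost & $\Psi/\Psi'$ at least\\
\midrule
(a) & $J\ge4$ & shrink & $O(\lambda^d)$ & $\lambda^{6\beta-d}$\\
(b) & $J=3$, no aligned pair & shrink & $O(\lambda^d)$ & $\lambda^{3\beta}$\\
(c) & $J=3$, all aligned & thin all three & $O(\lambda^d)$ & $\lambda^{3\beta}$\\
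(d) & $J\in\{2,3\}$, one aligned pair, $\kappa>1$ & thin the pair & $O(\lambda^d)$ & $\lambda^{d}$\\
(e) & $J=3$, one aligned pair, $\kappa=1$ & thin the pair, shrink & $O(\lambda^{2d-1})$ & $\lambda^{5\beta}$\\
(f) & $J=2$, aligned, $\kappa=1$ & thin the pair, shrink & $O(\lambda^{d+1})$ & $\lambda^{4\beta}$\\
(g) & $J=2$, transverse & shrink & $O(\lambda^{d-1})$ & $\lambda^{2\beta}$\\
\bottomrule
\end{tabular}
\caption{The moves for $J\ge2$. Rows (e) and (g) are modified below when $d=2$.}
\label{tab:moves}
\end{table}

\subparagraph{Decrease of the potential.}
Shrinking divides $\tau_i$ by $\lambda$ for each active index, and thinning does so for each thinned index. Waiting indices keep $\tau_i=1$. The factor $\kappa$ grows by at most $\lambda$ in row (a), does not grow in row (c), is divided by $\lambda$ in row (d), and remains $1$ in the other rows. This gives the last column.

\subparagraph{Costs for $d\ge3$.}
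Rows (a)--(d) use the elementary operations. In rows (e) and (f), alignment and $\kappa=1$ imply $\alpha\rho\le\sigma$, where $\alpha$ is the aperture of the aligned pair and $\rho$ is its smaller radius. Row (f) therefore follows from Lemma~\ref{lem:aligned}.

In row (e), let $b,c$ be the aligned pair, with $\rho_c\le\rho_b$, and let $a$ be the third active index. First thin the pair, at cost $O(\lambda^d)$. Afterwards $\alpha_c=\alpha_b\ge\theta_{bc}$ and $\alpha_c\rho_c\le\sigma/\lambda$, and $a,b$ are still transverse. Every waiting radius is at most $\sigma/\lambda$ by the choice of $\lambda$. Lemma~\ref{lem:transverse} now shrinks at cost $O(\lambda^{d-1})$. Row (g) follows directly from the same lemma.

For $\beta=(d-1)/2$ and $d\ge3$, we have
\[
 3\beta\ge d,\qquad 4\beta\ge d+1,\qquad 2\beta\ge d-1,\qquad 5\beta\ge2d-1.
\]
Hence every row has cost $O(\Psi/\Psi')$.

\subparagraph{Costs for $d=2$.}
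Here $\beta=4/5$, and the first three inequalities still hold. In row (e), use the elementary operations, at cost $O(\lambda^4)=O(\lambda^{5\beta})$.

In row (g), let $\alpha_a\le\alpha_b$ and put $\mu:=\alpha_b/\theta_{ab}\le1$. In the plane, \eqref{eq:theta} and~\eqref{eq:state} force $X$ to have Euclidean diameter $O(\mu\sigma)$. First replace $\sigma$ by $\sigma':=\max\{r,\mu\sigma\}$ and multiply both apertures by $\sigma/\sigma'$. This preserves~\eqref{eq:state}, transversality, and $\Psi$. If a waiting index has become active, end the move. Otherwise $\alpha_b=\theta_{ab}$, so Lemma~\ref{lem:transverse} applies as before.

\subparagraph{Termination.}
The scale never increases. Each index becomes active once and is deleted once, and a transverse pair stays transverse until one of its members is deleted. A move that ends only because $\kappa$ reaches $1$ is followed by row (e) or (f), which ends with one of the first three events. There are therefore $O(k^2)$ moves, each of cost $\lesssim\Psi/\Psi'$. The product of the costs telescopes, so the original uniform comatching has size $\lesssim\delta^{-\beta k}$. This proves the upper bound of Theorem~\ref{thm:cert}.\qed

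\end{document}
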